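\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Existence of Magnetic Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Federbush, Luo and Smoller obtained axi-symmetric magnetic stars with pressure
$\rho^\gamma$, $\gamma>2$, by minimizing an energy over densities of given mass
in an infinite cylinder. We give a short, self-contained proof of their theorem,
including the compactness of all minimizing sequences up to vertical shifts. The
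magnetic energy is written as a sum of two Newtonian energies in $\RR^3$.
Stretching a density along the axis then shows both that the infimum is negative
and that no mass is lost. The argument extends to $\gamma>4/3$ for every
strength of the magnetic coupling.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the existence theorem of Federbush, Luo and
Smoller \cite[Theorem 3.3]{FLS} for magnetic stars. Such a star is an
axi-symmetric equilibrium of a self-gravitating, conducting gas, described by
\begin{equation}\label{system}
\begin{cases}
\nabla p(\rho)=-\rho\nabla\Phi+\frac1{4\pi}(\nabla\times\mathbf B)\times\mathbf B,\\
\nabla\cdot\mathbf B=0,\\
\Delta\Phi=4\pi\rho .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the magnetic field $\mathbf B$ and the
gravitational potential $\Phi$. The pressure is $p(\rho)=\rho^\gamma$, and the
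total mass $M>0$ is prescribed.

For stars without a magnetic field, the variational approach goes back to
Auchmuty and Beals \cite{AB}, and the compactness of minimizing sequences is
treated in \cite{Lions,Rein1,LS}. Magnetic stars were first constructed in
\cite{FLS}. Jang, Strauss and Wu \cite{JSW} later obtained slowly rotating,
weakly magnetized stars for $6/5<\gamma<2$, $\gamma\ne4/3$, from the implicit
function theorem. Their result does not concern the minimization problem, and we
know of no proof of the theorem of \cite{FLS} other than the original one.

The theorem concerns an energy $F$ on densities supported in a fixed infinite
cylinder. It says that, for $\gamma>2$, the energy is coercive, its infimum is
negative, and minimizing sequences are compact up to vertical shifts. In
\cite{FLS}, coercivity is obtained from a convolution estimate with a cut-off
kernel in $\RR^5$, combined with the known bound for the non-magnetic energy.
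Negativity is obtained from the existence and properties of the non-magnetic
star. For compactness the reader is referred to the theory of rotating stars.
That argument (see \cite{LS,Rein1}) uses a covering estimate to locate some of
the mass, a splitting of the density into three pieces, and a comparison of
different masses by isotropic dilation. The last step needs modification here,
because a dilation that adds mass does not preserve the cylinder.

Our proof needs nothing from the theory of non-magnetic stars and makes no
estimate in $\RR^5$. We write the gravitational and magnetic interactions
together as one quadratic form $Q$, with kernel
\[
\frac{1+\beta^2(x_1y_1+x_2y_2)}{|x-y|},
\]
where $\beta$ is the coupling constant. Two facts about this kernel suffice.
\begin{itemize}
\item[(i)] The numerator is bounded on the cylinder. Hence potentials are
bounded there, and they converge pointwise when the densities converge weakly.
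This gives coercivity. It also gives a nonzero weak limit, once we shift to a
point where the potential is large.
\item[(ii)] The numerator does not involve $x_3$ or $y_3$. Hence stretching a
density vertically by a factor $t>1$, which multiplies its mass and internal
energy by $t$, multiplies $Q$ by more than $t$. This gives negativity, and it
rules out loss of mass.
\end{itemize}

Several ingredients are borrowed. The magnetic part of the kernel is the
classical vector potential of a circular current \cite[\S5.5]{Jackson}, also
familiar from vortex rings \cite{FT}. Passing to the limit in a Newtonian energy
by pointwise and dominated convergence is an argument of Had\v{z}i\'c
\cite{Hadzic}; see \cite[\S5]{Rein2}. The scheme of finding a nonzero weak limit
and then comparing it with the remainder comes from Lieb and Brezis--Lieb
\cite{Lieb,BL}; see \cite{Sabin}. Inequality \eqref{binding} below plays the
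role of Lions' strict subadditivity \cite{Lions}. Our contribution is the use of
the vertical stretching (ii), and the short proof that results from combining it
with (i).

We describe the model in \S2 and state the theorem in \S3. The proof is in \S4.
The appendix, which is not needed for the main theorem, extends the result to
$4/3<\gamma\le2$ for all $\beta$. In that range, \cite{FLS} treats $\gamma=2$ for
small $|\beta|$, and $\gamma>8/5$ when the cylinder is replaced by a ball.

\section{Formulation of the Problem}

For $x\in\RR^3$ put $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. A function is
axi-symmetric if it depends only on $(r,z)$. Integrals are over $\RR^3$ unless
indicated otherwise, $\|\cdot\|_q$ is the norm of $L^q(\RR^3)$, and
$B_R=\{|x|<R\}$. Set
\[
A(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad
\fG(f)(x)=\int\frac{f(y)}{|x-y|}\,dy ,
\]
so that $\Phi=-\fG(\rho)$. In the model of \cite{FLS}, the field is
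$\mathbf B=r^{-1}(\psi_z\mathbf e_r-\psi_r\mathbf e_3)$, where
\begin{equation}\label{psi}
\operatorname{div}(r^{-2}\nabla\psi)=-4\pi\beta\rho
\end{equation}
and $\beta$ is a real constant. The magnetic force in \eqref{system} is then
$\beta\rho\nabla\psi$, and one seeks a density of mass $M$ with
\begin{equation}\label{EL}
A'(\rho)-\fG(\rho)-\beta\psi=\text{const}\qquad\text{on }\{\rho>0\}.
\end{equation}

The solution of \eqref{psi} used in \cite[\S4]{FLS} is $\psi=\fP(\rho)$, where
\begin{equation}\label{Pdef}
\fP(\rho)(r,z)=\frac{\beta r^2}{2\pi}\int_{\RR}\int_{\RR^4}
\frac{\rho(|Y|,\zeta)\,dY\,d\zeta}{\big(|X-Y|^2+(z-\zeta)^2\big)^{3/2}},
\qquad X\in\RR^4,\ |X|=r>0,
\end{equation}
and $\fP(\rho)=0$ on the axis. We check that this agrees with the classical
three-dimensional formula, which is the only one we shall use.

\begin{lem}\label{kernel}
Let $\rho\ge0$ be axi-symmetric and vanish for large $r$. Wherever
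$\fG(\rho)$ is finite,
\begin{equation}\label{P}
\fP(\rho)(x)=\beta\int\frac{x_1y_1+x_2y_2}{|x-y|}\,\rho(y)\,dy .
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish on the axis, so let $r>0$. Put
$D=(r^2+s^2-2rs\cos\theta+(z-\zeta)^2)^{1/2}$. In polar coordinates the volume
element of $\RR^4$ is $4\pi s^3\sin^2\theta\,d\theta\,ds$, and that of $\RR^2$ is
$2s\,d\theta\,ds$, with $0<\theta<\pi$ in both cases. So the right sides of
\eqref{Pdef} and \eqref{P} are the integrals, against
$2\beta rs^2\rho(s,\zeta)\,ds\,d\zeta$, of
\[
\int_0^\pi\frac{rs\sin^2\theta}{D^3}\,d\theta
\qquad\text{and}\qquad
\int_0^\pi\frac{\cos\theta}{D}\,d\theta ,
\]
respectively. For $(s,\zeta)\ne(r,z)$ these are equal by an integration by parts,
since $\partial_\theta(1/D)=-rs\sin\theta/D^3$.
\end{proof}

\section{Variational formulation}

Fix $\fR>0$ and let $\Omega=\{r<\fR\}$. Define
\begin{align*}
\cW&=\Big\{\rho\in L^\gamma(\RR^3):\ \rho\ge0\text{ is axi-symmetric},\
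\rho=0\text{ off }\Omega,\ \int\rho\le M\Big\},\\
W_M^*&=\Big\{\rho\in\cW:\ \int\rho=M\Big\}.
\end{align*}
The set $W_M^*$ is the admissible class of \cite{FLS}. The larger set $\cW$ is
convex, and it is closed in $L^\gamma$ by Fatou's lemma, so it is weakly closed.
The energy is
\[
F(\rho)=\int\Big(A(\rho)-\tfrac12\rho\,\fG(\rho)-\tfrac12\beta\rho\,\fP(\rho)\Big)dx .
\]

Put $(w_0,w_1,w_2)=(1,\beta x_1,\beta x_2)$. By Lemma \ref{kernel}, the total
potential $\fG(\rho)+\beta\fP(\rho)$ equals
\begin{equation}\label{V}
V\rho(x):=\int\frac{1+\beta^2(x_1y_1+x_2y_2)}{|x-y|}\,\rho(y)\,dy
=\sum_{j=0}^2w_j(x)\,\fG(w_j\rho)(x).
\end{equation}
Thus
\[
F(\rho)=\int A(\rho)-\tfrac12Q(\rho,\rho),\qquad
Q(\rho,\sigma):=\int\rho\,V\sigma .
\]
The bilinear form $Q$ is symmetric. Vertical shifts commute with $V$ and
preserve $F$, $\cW$ and $W_M^*$.

We can now state the main theorem.

\begin{thm}[Federbush--Luo--Smoller]\label{main}
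Let $\gamma>2$, $M>0$, $\fR>0$ and $\beta\in\RR$.
\begin{enumerate}
\item We have $\inf_{W_M^*}F<0$, and there are constants $C_1,C_2>0$ with
\begin{equation}\label{coercive}
F(\rho)\ge C_1\int\rho^\gamma-C_2\qquad\text{for all }\rho\in W_M^* .
\end{equation}
\item Every minimizing sequence for $F$ in $W_M^*$ has a subsequence
$\{\rho^i\}$ with the following properties. There are $a_i\in\RR$ and
$\tilde\rho\in W_M^*$ such that
$\rho^i(\cdot+a_i\mathbf e_3)\rightharpoonup\tilde\rho$ weakly in
$L^\gamma(\RR^3)$, and for each $\epsilon>0$ there is $R>0$ such that
\begin{equation}\label{tight}
\int_{a_i\mathbf e_3+B_R}\rho^i\ge M-\epsilon\qquad\text{for all }i .
\end{equation}
\item The limit $\tilde\rho$ minimizes $F$ in $W_M^*$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{FLS} it is also assumed that $\fR$ is at least the radius $R_M$ of the
non-magnetic star of mass $M$. For $\gamma>2$ we do not need this.
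\end{rem}

\begin{rem}
A minimizer $\tilde\rho$ satisfies \eqref{EL} almost everywhere on
$\{\tilde\rho>0\}$. To see this, differentiate $F((1+t\varphi)\tilde\rho)$ at
$t=0$, for bounded axi-symmetric $\varphi$ with $\int\varphi\tilde\rho=0$. Like
\cite[Theorem 3.3]{FLS}, Theorem \ref{main} does not say whether the support of
$\tilde\rho$ reaches the wall $r=\fR$.
\end{rem}

\section{Proof of Theorem \ref{main}}

The two lemmas below are the facts (i) and (ii) of the introduction. Put
$\kappa=1+\beta^2\fR^2$ and $\gamma'=\gamma/(\gamma-1)$. Weak convergence is
always meant in $L^\gamma$.

\begin{lem}\label{potential}
Let $\gamma>2$.
\begin{itemize}
\item[(a)] There is $c=c(\gamma)$ such that
$|V\rho|\le\kappa(c\|\rho\|_\gamma+M)$ on $\overline\Omega$ for all $\rho\in\cW$.
\item[(b)] If $\rho^i\in\cW$, $\rho^i\rightharpoonup\rho$, and $x^i\to x$ in
$\overline\Omega$, then $V\rho^i(x^i)\to V\rho(x)$.
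\end{itemize}
\end{lem}

\begin{proof}
Let $k_L(x)=|x|^{-1}\one_{B_L}(x)$. Then $k_L\in L^{\gamma'}$, because
$\gamma'<3$, and for $f\in L^1\cap L^\gamma$ we have
\begin{equation}\label{tail}
|\fG(f)-k_L*f|\le\|f\|_1/L\qquad\text{everywhere}.
\end{equation}
On $\overline\Omega$ we have $|V\rho|\le\kappa\,\fG(\rho)$. So (a) follows from
\eqref{tail} with $L=1$ and H\"older's inequality.

For (b), fix $j$ and put $f^i=w_j\rho^i$ and $f=w_j\rho$. Since $w_j$ is bounded
on $\Omega$, these functions are bounded in $L^1$, and $f^i\rightharpoonup f$.
Translation is continuous in $L^{\gamma'}$, so
$k_L(x^i-\cdot)\to k_L(x-\cdot)$ in that space, and therefore
$(k_L*f^i)(x^i)\to(k_L*f)(x)$. As $L$ is arbitrary, \eqref{tail} gives
$\fG(f^i)(x^i)\to\fG(f)(x)$. Now use \eqref{V}.
\end{proof}

For $t\ge1$ define the vertical stretching $f_t(x)=f(x_1,x_2,x_3/t)$. It preserves
axial symmetry and the cylinder, and it multiplies $\int\rho$ and $\int A(\rho)$
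by $t$.

\begin{lem}\label{stretch}
If $0\ne\rho\in\cW$ and $t>1$, then $Q(\rho_t,\rho_t)>t\,Q(\rho,\rho)>0$.
\end{lem}

\begin{proof}
Write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For real $f\in L^1\cap L^{6/5}$,
Plancherel's formula for the Newtonian kernel \cite[\S\S5.9--5.10]{LL} reads
\[
\int f\,\fG(f)=\frac1{2\pi^2}\int\frac{|\hat f(\xi)|^2}{|\xi|^2}\,d\xi<\infty .
\]
The weights $w_j$ do not depend on $x_3$, so $w_j\rho_t=(w_j\rho)_t$. Also
$\widehat{f_t}(\xi)=t\hat f(\xi_1,\xi_2,t\xi_3)$. Hence \eqref{V} and a change of
variable give, for $t\ge1$,
\[
\frac{Q(\rho_t,\rho_t)}{t}
=\frac1{2\pi^2}\sum_{j=0}^2\int
\frac{|\widehat{w_j\rho}(\xi)|^2}{\xi_1^2+\xi_2^2+t^{-2}\xi_3^2}\,d\xi .
\]
Since $w_0\rho=\rho\ne0$, the right side is positive and strictly increasing
in $t$.
\end{proof}

\begin{proof}[Proof of statement (1)]
For $\rho\in W_M^*$, Lemma \ref{potential}(a) gives
\[
F(\rho)\ge\frac{\|\rho\|_\gamma^\gamma}{\gamma-1}
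-\frac{\kappa M}2\big(c\|\rho\|_\gamma+M\big).
\]
As $\gamma>1$, this implies \eqref{coercive}. Next fix any $\rho\in W_M^*$. For
$t>1$ we have $\rho_t/t\in W_M^*$, and by Lemma \ref{stretch},
\[
F(\rho_t/t)\le t^{1-\gamma}\int A(\rho)-\frac{Q(\rho,\rho)}{2t}.
\]
This is negative for large $t$, because $\gamma>2$ and $Q(\rho,\rho)>0$.
\end{proof}

\begin{proof}[Proof of statements (2) and (3)]
By (1) we can write $\inf_{W_M^*}F=-\mu M$ with $0<\mu<\infty$. Put
\[
E(\rho)=F(\rho)+\mu\int\rho,\qquad\rho\in\cW .
\]
On $W_M^*$ we have $E\ge0$, with equality exactly at the minimizers of $F$. If
$\rho\in\cW$ has mass $m$ with $0<m<M$, take $t=M/m$. Then $\rho_t\in W_M^*$, and
Lemma \ref{stretch} gives
\begin{equation}\label{binding}
t\,E(\rho)>E(\rho_t)\ge0 .
\end{equation}
Consequently:
\begin{equation}\label{criterion}
\begin{gathered}
E\ge0\text{ on }\cW,\text{ and every nonzero }\rho\in\cW\text{ with }E(\rho)\le0\\
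\text{has mass }M\text{ and minimizes }F\text{ in }W_M^* .
\end{gathered}
\end{equation}
Let $\{\rho^i\}\subset W_M^*$ be a minimizing sequence. Then $E(\rho^i)\to0$, and
$\{\rho^i\}$ is bounded in $L^\gamma$ by \eqref{coercive}.

\smallskip
\emph{Step 1: a nonzero weak limit.} We have
\[
M\sup_\Omega V\rho^i\ge Q(\rho^i,\rho^i)\ge-2F(\rho^i)\to2\mu M .
\]
So for large $i$ there is $x^i\in\Omega$ with $V\rho^i(x^i)\ge\mu$. Let $a_i$ be
the third coordinate of $x^i$. Replace $\rho^i$ by
$\rho^i(\cdot+a_i\mathbf e_3)$ and $x^i$ by $x^i-a_i\mathbf e_3$. The points $x^i$
now lie in a bounded disc, so along a subsequence $x^i\to x\in\overline\Omega$ and
$\rho^i\rightharpoonup\tilde\rho\in\cW$. By Lemma \ref{potential}(b),
$V\tilde\rho(x)\ge\mu$. Hence $\tilde\rho\ne0$.

\smallskip
\emph{Step 2: $E(\tilde\rho)\le0$.} Fix $R>0$, and let
$\sigma^i=\rho^i\one_{\{|x|\ge R\}}$ and
$\tilde\sigma=\tilde\rho\one_{\{|x|\ge R\}}$. These belong to $\cW$, and
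$\sigma^i\rightharpoonup\tilde\sigma$. Since $Q$ is symmetric,
\begin{equation}\label{split}
E(\rho^i)-E(\sigma^i)=\int_{B_R}\big(A(\rho^i)+\mu\rho^i\big)
-\tfrac12Q(\rho^i-\sigma^i,\rho^i+\sigma^i),
\end{equation}
and the same identity holds for $\tilde\rho$ and $\tilde\sigma$.

By Lemma \ref{potential}, the functions $V\rho^i+V\sigma^i$ are uniformly bounded
on $\Omega$ and converge there pointwise to $V\tilde\rho+V\tilde\sigma$. So they
converge in $L^{\gamma'}(\Omega\cap B_R)$. The functions $\rho^i-\sigma^i$ vanish
outside $\Omega\cap B_R$ and converge weakly. Therefore
\begin{equation}\label{Qlimit}
Q(\rho^i-\sigma^i,\rho^i+\sigma^i)\to
Q(\tilde\rho-\tilde\sigma,\tilde\rho+\tilde\sigma).
\end{equation}
The integral over $B_R$ in \eqref{split} is weakly lower semicontinuous. Since
$E(\rho^i)\to0$ and $E(\sigma^i)\ge0$, we obtain
\[
E(\tilde\rho)-E(\tilde\sigma)\le
\liminf_{i\to\infty}\big(E(\rho^i)-E(\sigma^i)\big)\le0 .
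\]
As $Q(\tilde\sigma,\tilde\sigma)\ge0$, it follows that
$E(\tilde\rho)\le\int_{|x|\ge R}(A(\tilde\rho)+\mu\tilde\rho)$. Letting
$R\to\infty$ gives $E(\tilde\rho)\le0$.

\smallskip
\emph{Step 3: conclusion.} By \eqref{criterion}, $\tilde\rho$ has mass $M$ and
minimizes $F$ in $W_M^*$. Given $\epsilon>0$, choose $R$ with
$\int_{B_R}\tilde\rho>M-\epsilon$. By weak convergence,
$\int_{B_R}\rho^i>M-\epsilon$ for all but finitely many $i$, and after enlarging
$R$ this holds for every $i$. Undoing the shifts gives \eqref{tight}.
\end{proof}

\section{Appendix}

\noindent\textbf{The case \boldmath$4/3<\gamma\le2$.}
For $\gamma>4/3$, the non-magnetic energy
\[
\tilde F(\rho)=\int\big(A(\rho)-\tfrac12\rho\,\fG(\rho)\big)
\]
has a radial, compactly supported minimizer $\rho_M$ among all nonnegative
densities in $L^\gamma$ of mass $M$; see \cite{AB,Rein1}. This is the
non-magnetic star, and $R_M$ denotes its radius. We use it only as a test
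function.

\begin{thmA}
The conclusions of Theorem \ref{main} hold for $4/3<\gamma\le2$, $M>0$,
$\fR\ge R_M$ and every $\beta\in\RR$.
\end{thmA}

\begin{proof}
The potentials may now be unbounded, so we cut out the singularity of the
kernel, as in \cite[\S5]{Rein2}. For $\delta>0$ define $V_\delta$ and $Q_\delta$
like $V$ and $Q$, but with the integral in \eqref{V} restricted to
$|x-y|\ge\delta$. We have $\|k_\delta\|_2=\sqrt{4\pi\delta}$, and Young's
inequality gives $\|k_\delta*\sigma\|_4\le\|k_\delta\|_2\|\sigma\|_{4/3}$. Hence,
for $\rho,\sigma\in\cW$, the integral defining $Q$ converges absolutely, and
\begin{equation}\label{approx}
\sup_{\overline\Omega}|V_\delta\rho|\le\frac{\kappa M}{\delta},\qquad
|Q(\rho,\sigma)-Q_\delta(\rho,\sigma)|
\le\kappa\sqrt{4\pi\delta}\,\|\rho\|_{4/3}\|\sigma\|_{4/3}.
\end{equation}
In particular, $Q_\delta\to Q$ as $\delta\to0$, uniformly on subsets of $\cW$ that
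are bounded in $L^\gamma$. Lemma \ref{potential}(b) holds for $V_\delta$: in its
proof, replace $k_L$ by the bounded function $k_L-k_\delta$, where $L>\delta$.
Lemma \ref{stretch} and its proof are unchanged.

Taking $\delta=(\int\rho^{4/3})^{-1}$ in \eqref{approx} gives
\[
Q(\rho,\rho)\le\kappa\big(M^2+\sqrt{4\pi}\big)\int\rho^{4/3},\qquad\rho\in W_M^*.
\]
For each $\eta>0$ there is $C_\eta$ with
$\rho^{4/3}\le\eta\rho^\gamma+C_\eta\rho$, so \eqref{coercive} follows.

For negativity, note that $\rho_M\in W_M^*$, and that $F\le\tilde F$ by \eqref{V}
and Plancherel's formula. Comparing $\rho_M$ with $b^{-3}\rho_M(x/b)$, we get
\[
F(\rho_M)\le\tilde F(\rho_M)\le
b^{3-3\gamma}\int A(\rho_M)-\frac1{2b}\int\rho_M\,\fG(\rho_M).
\]
This is negative for large $b$, since $\gamma>4/3$. Thus (1) holds.

The proof of (2) and (3) used Lemma \ref{potential} in two places. In Step 1, fix
$\delta$ so small that
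$|Q(\rho^i,\rho^i)-Q_\delta(\rho^i,\rho^i)|\le\mu M/2$ for all $i$. Then
$Q_\delta(\rho^i,\rho^i)>\mu M$ for large $i$, and the step goes through with
$V_\delta$ in place of $V$. In Step 2, the argument for \eqref{Qlimit} applies to
each $Q_\delta$, and the uniform convergence $Q_\delta\to Q$ then gives
\eqref{Qlimit} itself. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.~F.~G. Auchmuty and R. Beals, \emph{Variational solutions of some
nonlinear free boundary problems}, Arch. Rational Mech. Anal. \textbf{43} (1971),
255--271.

\bibitem{BL} H. Brezis and E.~H. Lieb, \emph{Minimum action solutions of some
vector field equations}, Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{FLS} P. Federbush, T. Luo and J. Smoller, \emph{Existence of magnetic
compressible fluid stars}, Arch. Ration. Mech. Anal. \textbf{215} (2015),
611--631; arXiv:1402.0265. Our references are to the arXiv version.

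\bibitem{FT} A. Friedman and B. Turkington, \emph{Vortex rings: existence and
asymptotic estimates}, Trans. Amer. Math. Soc. \textbf{268} (1981), 1--37.

\bibitem{Hadzic} M. Had\v{z}i\'c, \emph{A constraint variational problem arising
in stellar dynamics}, arXiv:math-ph/0603025.

\bibitem{Jackson} J.~D. Jackson, \emph{Classical Electrodynamics}, 3rd ed.,
Wiley, 1999.

\bibitem{JSW} J. Jang, W.~A. Strauss and Y. Wu, \emph{Existence of rotating
magnetic stars}, arXiv:2306.12553.

\bibitem{Lieb} E.~H. Lieb, \emph{Sharp constants in the
Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118}
(1983), 349--374.

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
2001.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, part 1}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

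\bibitem{LS} T. Luo and J. Smoller, \emph{Existence and nonlinear stability of
rotating star solutions of the compressible Euler--Poisson equations}, Arch.
Ration. Mech. Anal. \textbf{191} (2009), 447--496; arXiv:gr-qc/0703033.

\bibitem{Rein1} G. Rein, \emph{Reduction and a concentration-compactness
principle for energy-Casimir functionals}, SIAM J. Math. Anal. \textbf{33}
(2001), 896--912; arXiv:math-ph/0105017.

\bibitem{Rein2} G. Rein, \emph{Nonlinear stability of Newtonian galaxies and
stars from a mathematical perspective}, arXiv:astro-ph/0501541.

\bibitem{Sabin} J. Sabin, \emph{Compactness methods in Lieb's work},
arXiv:2203.09779.

\end{thebibliography}
\end{document}
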